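# Four-tap shift-register generators with provably distant three- and four-point correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit infinite family of four-tap generalized feedback shift-register (GFSR) rules is given in which every correlation of two, three or four points has span at least $2^{\,2(3p)^{1/4}-O(\log p)}$, where $p$ is the largest tap. For the first rule of the family, started from a uniformly random seed, any four among $10^{34}$ consecutive outputs are exactly independent. These rules are not of maximal cycle length, but for almost all seeds the period obeys the same lower bound. For the maximal-cycle four-tap rules recommended by Ziff, a lower bound of order $p^2$ is proved. An example shows that their four-point correlations can be far shorter than extrapolation from small rules suggests.

## I. Introduction

The GFSR generator R$(a,b,c,\ldots)$ is defined by the recursion [1,2]

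$$x_n=x_{n-a}\oplus x_{n-b}\oplus x_{n-c}\oplus\cdots, \tag{1}$$

where $\oplus$ is addition modulo 2. The largest tap $p$ is the length of the seed. In practice (1) is applied to each bit of a word separately, so it is enough to treat single bits. A sequence has the $w$-point correlation $[n_1,\ldots,n_w]$, with distinct offsets $n_i$, if

$$x_{n-n_1}\oplus\cdots\oplus x_{n-n_w}=0\qquad\text{for all }n. \tag{2}$$

The *span* of the correlation is $\max n_i-\min n_i$. Relation (2) holds for every seed exactly when $1+z^a+z^b+\cdots$ divides $z^{n_1}+\cdots+z^{n_w}$ over GF(2).

A two-tap rule is itself a three-point correlation of span $p$, and such rules have caused large errors in Monte Carlo work [3]. Ziff [4] proposed four-tap rules instead, and gave formulas that produce them by decimating two-tap rules. In searches reported for $p\le47$, he found that the shortest three- and four-point correlations have spans of roughly $2^{p/2}$ and $2^{p/3}$. The case for his large rules, such as R(471,1586,6988,9689), rests on extrapolating this trend and on simulations.

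The proved results cover a much shorter range. Munemasa [5] determined the trinomial multiples of degree at most $2p$ of a primitive trinomial. Dewar et al. [6] showed that a pentanomial with coprime exponents has no trinomial multiple of degree at most $2p$, apart from listed exceptions. Kim et al. [7] treated another class of polynomials over the same range. Sparse multiples have also been counted over the full period [8], but such counts do not show that short ones are absent.

Coding theory gives long ranges if a suitable polynomial is supplied. Melas's construction [9] turns a primitive trinomial of odd degree into a rule with no three- or four-point correlation shorter than its period, at the price of six taps. Zetterberg's argument [10] gives the same property for an irreducible self-reciprocal polynomial whose period is prime to 3. Sparse polynomials of these kinds with very long periods must, however, be found and certified one at a time. I know of no earlier infinite family of four-tap rules for which the spans are proved to grow faster than every power of $p$.

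In this paper I give such a family, with stretched-exponential growth. The taps come from a closed formula, and no tables, searches or unproved hypotheses are needed.

The rules and their properties are stated in Section II, where a set of roots of their polynomials is also found. In Section III these roots are used to exclude short correlations. In Section IV a different argument gives a quadratic bound for the decimated rules of Ref. [4].

## II. A family of four-tap rules

Let $q=2^m$ with $m$ even and $m\ge6$, and put $r=q-1$, so that $3\mid r$. The rules are

$$\mathrm R(a,b,c,p)=\mathrm R\!\left(q^2,\ \frac{2q^3+1}{3},\ \frac{q^4+2q}{3},\ \frac{q^4+q^2+1}{3}\right). \tag{3}$$

Write $P(z)=1+z^a+z^b+z^c+z^p$ and

$$L=\frac1{6r}\binom{2r}{r}\ \ge\ \frac{4^r}{12\,r^{3/2}}. \tag{4}$$

Then $\log_2L=2(3p)^{1/4}-O(\log p)$.

**Theorem 1.** *Each rule (3) has the following properties.*

*(i) $P$ divides no polynomial $z^{n_1}+\cdots+z^{n_w}$ with $1\le w\le4$ distinct exponents and span less than $L$.*

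*(ii) If the seed is uniformly random, any four distinct outputs whose indices differ by less than $L$ are independent and uniformly distributed.*

*(iii) For all seeds except a fraction at most $r^2q^{-r/3}$, the sequence has no correlation of at most four points with span less than $L$. In particular, its period is at least $L$.*

The first two rules are

$$\mathrm R(4096,\ 174763,\ 5592448,\ 5593771),\qquad L>10^{34}, \tag{5a}$$

$$\mathrm R(65536,\ 11184811,\ 1431655936,\ 1431677611),\qquad L>10^{148}. \tag{5b}$$

For (5a) the exceptional fraction in (iii) is below $10^{-34}$. Four points cannot be replaced by five, since every four-tap rule is a five-point correlation.

The proof depends on knowing many roots of $P$. All calculations take place in an algebraic closure of GF(2), and $F$ denotes GF$(q)$.

The taps (3) come from a Hankel determinant. In characteristic 2, two of the six terms of a symmetric $3\times3$ determinant cancel, so that

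$$H(\xi):=\det\big(\xi^{q^{i+j}}\big)_{0\le i,j\le2}=\xi^{3q^2}+\xi^{2q^3+1}+\xi^{q^4+2q}+\xi^{q^4+q^2+1}.$$

The four exponents are $3a,3b,3c,3p$. Since $q^j\equiv1+jr\pmod{r^2}$, each is congruent to $3+6r$ modulo $r^2$. Because $3r\mid r^2$, each tap is congruent to 1 modulo $r$. Therefore

$$P(\kappa\xi^3)=1+\kappa H(\xi)\qquad(\kappa\in F^*). \tag{6}$$

Thus $\xi^3/H(\xi)$ is a root of $P$ whenever $H(\xi)\in F^*$.

Let $G$ be the group of $r^2$-th roots of unity, and let $\theta$ generate it. An element $g$ lies in $G$ exactly when $g^r\in F^*$, and in particular $F^*\subset G$. Take $\phi=\theta$ or $\phi=\theta^3$, and put $\alpha=\phi^r$. Then $\phi^q=\alpha\phi$, and $\alpha\in F^*$ has order $r$ or $r/3$ respectively. For $s\in F^*$ define the nonzero elements

$$y_s=\phi+s/\phi,\qquad Y_s=y_s^3.$$

They satisfy

$$y_s^q=\alpha\,y_{s/\alpha^2}. \tag{7}$$

For $s\ne t$ in $F^*$,

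$$(y_sy_t)^{q^j}=\alpha^{2j}\phi^2+(s+t)+\alpha^{-2j}st/\phi^2. \tag{8}$$

The matrix in $H(y_sy_t)$ is therefore $V\,\mathrm{diag}(\phi^2,\,s+t,\,st/\phi^2)\,V^T$, where $V$ is the Vandermonde matrix of $\alpha^2,1,\alpha^{-2}$. With $\Delta=\det V\in F^*$, this gives $H(y_sy_t)=\Delta^2st(s+t)$. By (6), all the elements

$$\frac{Y_sY_t}{\Delta^2\,st\,(s+t)},\qquad s\ne t\in F^*,\quad \phi\in\{\theta,\theta^3\}, \tag{9}$$

are roots of $P$.

The size of $L$ comes from the following estimate. It uses the counting method of von zur Gathen and Shparlinski [11], which Cheng [12] applied to extensions of this type.

**Lemma 1.** *Let $\phi=\theta$ and $0<|n|<L$. Then $Y_s^n\notin G$ for every $s\in F^*$. Moreover, the function $s\mapsto Y_s^n$ is not a constant multiple of $s^k$ for any integer $k$.*

*Proof.* Suppose that $Y_s^n\in G$. The group $\Gamma$ generated by $y_s$ and $G$ then has at most $3|n|r^2$ elements. Since $\alpha^2$ generates $F^*$, Eq. (7) shows that $\Gamma$ contains every $y_t$, and hence every $\theta^2+t$ with $t\in F^*$.

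The element $\theta^2$ has $r$ distinct conjugates $\alpha^{2j}\theta^2$ over $F$. Distinct polynomials over $F$ of degree less than $r$ therefore take distinct values at $\theta^2$. It follows that the products

$$\kappa\prod_{t\in F^*}(\theta^2+t)^{e_t},\qquad \kappa\in F^*,\quad e_t\ge0,\quad\sum_te_t\le r-1,$$

are distinct elements of $\Gamma$. There are $r\binom{2r-1}{r}=3Lr^2$ of them, which contradicts $|n|<L$.

If $Y_s^n$ were a constant multiple of $s^k$, then (7) would give $(Y_1^n)^q=\alpha^{3n-2k}Y_1^n$. Hence $(Y_1^n)^r\in F^*$ and $Y_1^n\in G$, which has just been excluded. ∎

## III. Correlations

Suppose that $M(z)=z^{n_1}+\cdots+z^{n_w}$ has $1\le w\le4$ distinct exponents, has span less than $L$, and vanishes at all the roots (9). I show that this is impossible, which proves part (i) of Theorem 1.

Put $f_i(s)=(Y_s/(\Delta s))^{n_i}$. For either choice of $\phi$, the assumption reads

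$$\sum_{i=1}^w(s+t)^{-n_i}f_i(s)f_i(t)=0\qquad(s\ne t\in F^*). \tag{10}$$

The first step is to separate the exponents into classes modulo $r$. Let $\mathrm{wt}(k)$ be the number of ones in the binary expansion of the least nonnegative residue of $k$ modulo $r$. For each index $j$ put

$$I_j=\{i:\ n_i\equiv n_j \!\!\pmod r\},\qquad S_j=\sum_{i=1}^w2^{\mathrm{wt}(n_j-n_i)}.$$

**Lemma 2.** *For either choice of $\phi$, if $S_j$ is less than the order of $\alpha$, then $\sum_{i\in I_j}Y_s^{n_i}=0$ for all $s\in F^*$.*

*Proof.* The argument compares a diagonal matrix with a low-rank expansion of it, a device familiar from the polynomial method [13]. Let $k_i$ be the least nonnegative residue of $n_j-n_i$ modulo $r$. Consider the $r\times r$ matrix

$$E(s,t)=\sum_i(s+t)^{k_i}f_i(s)f_i(t),\qquad s,t\in F^*,$$

with $0^0=1$. Multiplying (10) by $(s+t)^{n_j}$ shows that $E$ is diagonal. On the diagonal only the terms with $k_i=0$ remain, so

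$$E(s,s)=\Big[(\Delta s)^{-n_j}\sum_{i\in I_j}Y_s^{n_i}\Big]^2.$$

On the other hand, $(s+t)^{k_i}$ is a product of $\mathrm{wt}(k_i)$ factors of the form $s^{2^l}+t^{2^l}$. Expanding these factors writes $E$ as a sum of $S_j$ matrices of rank one. Hence at most $S_j$ diagonal entries are nonzero.

By (7), the $q$-th power of $\sum_{i\in I_j}Y_s^{n_i}$ is $\alpha^{3n_j}$ times the same sum at $s/\alpha^2$. The set of $s$ at which the sum is nonzero is therefore a union of cosets of $\langle\alpha^2\rangle=\langle\alpha\rangle$. It has fewer elements than one coset, so it is empty. ∎

If $k\not\equiv0\pmod r$, the residues of $k$ and $-k$ add up to $2^m-1$, so $\mathrm{wt}(k)+\mathrm{wt}(-k)=m$ with both weights positive. It follows that $2^{\mathrm{wt}(k)}+2^{\mathrm{wt}(-k)}\le q/2+2$, and this also holds for $k\equiv0$. The average of the $S_j$ is thus at most

$$1+(w-1)(q/4+1)\le 3q/4+4<r.$$

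So Lemma 2 applies, with $\phi=\theta$, to at least one class. That class cannot have one member, since $Y_s\neq0$, and it cannot have two, by Lemma 1. Call it $I$, and number the exponents so that $I=\{1,2,3\}$ or $I=\{1,2,3,4\}$.

If $I$ contains all the indices, then $S_1=w$. Otherwise $w=4$ and $I_4=\{4\}$, and Lemma 2 forces

$$S_4=1+3\cdot2^{\mathrm{wt}(n_4-n_1)}\ge r.$$

This requires $\mathrm{wt}(n_4-n_1)=m-1$. Hence $n_1-n_4\equiv e\pmod r$, where $e$ is a power of 2, and $S_1=5$.

In every case $S_1\le5<r/3$, so Lemma 2 applies to $I$ for both $\phi=\theta$ and $\phi=\theta^3$. For the rest of the proof of (i), let $y_s$, $Y_s$ and $\Delta$ refer to $\phi=\theta$, and define the vector

$$\mathbf v(s)=(Y_s^{n_i})_{i\in I}.$$

Its coordinates are nonzero, and by Lemma 1 they are distinct. Let $\omega\in F$ be a primitive cube root of unity, so that $\theta^3+s^3/\theta^3=y_s\,y_{\omega s}\,y_{\omega^2s}$. The two applications of Lemma 2 then give, for all $s\in F^*$,

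$$\sum_{i\in I}v_i(s)=0, \tag{11}$$

$$\sum_{i\in I}v_i(s)\,v_i(\omega s)\,v_i(\omega^2s)=0. \tag{12}$$

Multiplying (10) by $[\Delta^2st(s+t)]^{n_1}$ gives a third relation,

$$\mathbf v(s)\cdot\mathbf v(t)=\begin{cases}0&\text{if }|I|=w,\\[2pt](s^e+t^e)\,h(s)h(t)&\text{if }|I|=3,\ w=4,\end{cases} \tag{13}$$

where $h(s)=(\Delta s)^eY_s^{n_4}\ne0$. By (11), this also holds when $s=t$. Three cases remain.

*Case 1: $|I|=w=3$.* The vectors $\mathbf v(s)$ span a self-orthogonal subspace of a three-dimensional space, and such a subspace has dimension at most one. So $v_1(s)/v_2(s)=Y_s^{n_1-n_2}$ is constant in $s$, contrary to Lemma 1.

*Case 2: $|I|=w=4$.* By (11) and (13), the $\mathbf v(s)$ together with $\mathbf 1=(1,1,1,1)$ span a self-orthogonal subspace, which has dimension at most two. With $\mathbf u=\mathbf v(1)$, it follows that

$$\mathbf v(s)=A_s\mathbf 1+B_s\mathbf u.$$

Here $B_s\ne0$, because the coordinates of $\mathbf v(s)$ are distinct. Since $\sum_i1=\sum_iu_i=\sum_iu_i^2=0$, Eq. (12) reduces to $\sum_iu_i^3=0$. But $u_4=u_1+u_2+u_3$, so, as in the usual bound for double-error-correcting BCH codes,

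$$\sum_iu_i^3=(u_1+u_2)(u_1+u_3)(u_2+u_3)\ne0.$$

*Case 3: $|I|=3$, $w=4$.* The vectors $\mathbf u(s)=\mathbf v(s)/h(s)$ lie in the plane $\Pi$ of vectors with coordinate sum zero, and $\mathbf u(s)\cdot\mathbf u(t)=s^e+t^e$. Fix $t\ne t'$. The Gram matrix of $\mathbf u(t)$ and $\mathbf u(t')$ is nonsingular, so these vectors form a basis of $\Pi$. Taking scalar products with them gives

$$\mathbf u(s)=\frac{(s^e+t'^e)\,\mathbf u(t)+(s^e+t^e)\,\mathbf u(t')}{t^e+t'^e}=\boldsymbol\mu+s^e\boldsymbol\nu,$$

with fixed vectors $\boldsymbol\mu,\boldsymbol\nu\in\Pi$. Since $\omega^e$ is a primitive cube root of unity, (12) becomes

$$\sum_i\mu_i^3+s^{3e}\sum_i\nu_i^3=0.$$

The factor $s^{3e}$ takes more than one value, so both sums vanish. On $\Pi$, the sum of the cubes of the coordinates equals their product. Hence $\mu_i=0$ and $\nu_j=0$ for some $i$ and $j$. No coordinate of $\mathbf u(s)$ vanishes, so $i\ne j$ and

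$$Y_s^{n_i-n_j}=u_i(s)/u_j(s)=(\nu_i/\mu_j)\,s^e.$$

This again contradicts Lemma 1, and part (i) is proved.

For part (ii), note that each output is a linear function of the seed. The set of sequences obeying the rule is invariant under shifts, so a linear dependence among outputs is a correlation that holds for every seed. By (i), the four given outputs are linearly independent functions of the seed. They are therefore jointly uniform.

For part (iii), let $z$ act on two-sided sequences by $(zx)_n=x_{n-1}$. Let $x^0$ be the sequence with seed $0,\ldots,0,1$. Its first $p$ shifts are linearly independent, so every sequence obeying the rule is $g(z)x^0$ for a unique $g$ modulo $P$. This sequence has the correlation $M$ exactly when $P\mid gM$. If $g$ vanishes at none of the roots (9), then $M$ vanishes at all of them, and the argument above applies.

There are fewer than $r^2$ roots (9), and a uniformly random $g$ vanishes at a root of degree $d$ over GF(2) with probability $2^{-d}$. It remains to show that $d\ge mr/3$.

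Take a root (9) of degree $d$, with either choice of $\phi$. Put $\xi=y_sy_t$ and $\gamma=\xi^{2^d}/\xi$. Then $\gamma^3\in F^*$, so $\gamma^q=\epsilon\gamma$ with $\epsilon^3=1$. By (8), $\xi$ is a sum of three eigenvectors of the $F$-linear map $x\mapsto x^q$, with eigenvalues $\alpha^2,1,\alpha^{-2}$. Comparing eigenvalues in $\xi^{2^d}=\gamma\xi$ gives

$$\{\alpha^{2^{d+1}},\,1,\,\alpha^{-2^{d+1}}\}=\{\epsilon\alpha^2,\,\epsilon,\,\epsilon\alpha^{-2}\}.$$

Since $\alpha^2$ has order greater than 3, it follows that $\epsilon=1$ and $\alpha^{2^d}=\alpha^{\pm1}$. Thus $r/3$ divides $2^k\mp1$, where $k=d\bmod m$.

If $k>0$, then $2^k\mp1$ is odd, positive and less than $r$, so it equals $r/3$. But $r/3$ has binary expansion $10101\ldots01$, with at least three ones, and is not of this form. Hence $d=mj$ for some $j\ge1$. Comparing the middle terms in (8) now gives $\gamma=1$, and then $\alpha^{2j}=1$. Therefore $j\ge r/3$, which completes the proof of Theorem 1. ∎

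## IV. Bound for decimated rules

The roots (9) lie in GF$(q^r)$, so $P$ is reducible and the rules (3) are not of maximal cycle length. I now turn to the maximal-cycle rules of Ref. [4]. There R$(a,p)\times D$ denotes the rule obeyed by every $D$-th term of a sequence from R$(a,p)$.

**Theorem 2.** *Let $1+z^a+z^p$ be primitive, with $0<a<p$. Let $D>3$ be odd and prime to $2^p-1$, and suppose that $D$ divides none of $a$, $p$ and $p-a$. Then for $w=3$ and $w=4$, every $w$-point correlation of* R$(a,p)\times D$ *has span at least*

$$p^2/(wD). \tag{14}$$

This covers all maximal-cycle rules given by formulas (4c), (4d), (5a) and (5b) of Ref. [4]. For R(471,1586,6988,9689) = R(471,9689) × 7, the three-point spans exceed $4.4\times10^6$ and the four-point spans exceed $3.3\times10^6$. The range $2p$ of Ref. [6] is 19378 for this rule.

*Proof.* Let $\beta$ be a root of the trinomial. A correlation of the decimated rule, shifted so that its least offset is zero, gives $\sum_i\beta^{N_i}=0$ with $N_i=Dn_i$. Suppose that $N=\max N_i<p^2/w$.

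Primitivity implies $\gcd(a,p)=1$, since a common divisor $d>1$ would limit the order of $\beta$ to $d(2^{p/d}-1)$. So one can write $N_i=j_ia+k_ip$, where $j_i$ is determined modulo $p$. Any $w$ points on a circle of length $p$ leave a gap of length at least $p/w$. The $j_i$ can therefore be chosen with least value $j_-$ and greatest value $j_+$ satisfying $j_+-j_-\le p-p/w$. Then

$$k_-:=\min k_i\ge-j_+a/p,\qquad j_i+k_i\le j_+(1-a/p)+N/p.$$

It follows that the polynomial

$$\sum_iX^{\,j_i-j_-}(1+X)^{k_i-k_-} \tag{15}$$

has degree at most $j_+-j_-+N/p<p$. It vanishes at $X=\beta^a$, because $1+\beta^a=\beta^p$. The field generated by $\beta^a$ contains $\beta^p$ and hence $\beta$, so $\beta^a$ has degree $p$. Thus (15) is identically zero.

Identities of this kind have been studied in connection with Ledrappier's dynamical system [14]. I claim no novelty for the short classification needed here, but include its proof. Put $W=1+X$. Call $X^jW^k$ a monomial, and call $X$, $W$, $X/W$ and their inverses *edges*. If three or four distinct monomials sum to zero, then one of the following holds for some $l\ge0$:

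- (A) Two of them have as their ratio the $2^l$-th power of an edge. For three monomials, this is true of every pair.
- (B) They are the four terms of $1+X^3+W^3+XW$, raised to the power $2^l$ and multiplied by a common monomial.

To see this, divide by one term and take square roots until the exponent pairs $(j,k)$ are not all congruent modulo 2. Grouping the terms by parity gives

$$A^2+XB^2+WC^2+XWE^2=0.$$

Any two of $1,X,W,XW$ are linearly independent over the field of squares in GF(2)$(X)$. If only two parity classes occurred, each would sum to zero. This is impossible, because one of them has at most two terms.

If three classes occur, multiplication by a monomial makes the fourth class the empty one. Then $E=0$ and $A=B=C$. At least two of the classes consist of a single term, and all three do when $w=3$. This gives (A).

If four classes occur, then $A,B,C,E$ are monomials, and one may take $E=1$. Separating even and odd powers of $X$ gives $B=C+1$ and $A=C+X$. By the three-term case, each of $C$ and $C/X$ is an edge raised to a power of 2. This leaves $C=W$, $X^2$, $1/X$ or $X/W$, and substitution gives (B) in each case.

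Now $D$ divides every difference $N_i-N_{i'}$. In case (A), it divides $2^l$ times one of $a$, $p$ and $p-a$. In case (B), it divides both $3\cdot2^la$ and $3\cdot2^lp$, and hence divides 3. Both conclusions contradict the hypotheses. ∎

A rule that satisfies Theorem 2 can still fall far below the estimate $2^{p/3}$. Consider the maximal-cycle rule R(1,127) × 5 = R(1,26,51,127), which comes from formula (4d) of Ref. [4]. Here $\beta^{127}=1+\beta$, so

$$\beta^{127\cdot128}=1+\beta^{128}=1+\beta+\beta^2=\beta+\beta^{254}.$$

With $U=\beta^{16255}$ and $V=\beta^{253}$, this says that $V=1+U$. Therefore

$$1+U^{16}=V^{16}=V^{15}+UV^{15}.$$

The exponents $0$, $3795$, $20050$ and $260080$ in this relation are all divisible by 5. Hence R(1,26,51,127) has the four-point correlation

$$[0,\ 759,\ 4010,\ 52016]. \tag{16}$$

Its span is smaller than those found in Ref. [4] for $p=47$, and about $10^8$ times smaller than $2^{127/3}$.

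## V. Conclusions

Four taps are enough to push all correlations of two, three and four points out to a span exponential in $p^{1/4}$. For maximal-cycle rules obtained by decimation, the guarantee proved here is quadratic in $p$. Example (16) shows that the exponential estimate should not be assumed for an individual decimated rule.

Two questions remain open. One is whether a bound like (4) can be proved for an infinite family of maximal-cycle four-tap rules. The other is how far the exponent $1/4$ can be raised. It cannot exceed 1, since two of the sums $z^i+z^j$ with $0\le i<j<N$ must coincide modulo the rule's polynomial once $\binom N2>2^p$.

Rule (5a) can be programmed with a circular buffer as in Ref. [4]. With an unsigned index `n` and the mask `M` equal to $2^{23}-1$, each output takes three exclusive-or operations:

```c
++n;
x[n & M] = x[(n-4096) & M]    ^ x[(n-174763) & M]
         ^ x[(n-5592448) & M] ^ x[(n-5593771) & M];
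```

For 32-bit words the buffer occupies 32 MiB. The exact independence in Theorem 1 requires a uniformly random seed, and is not claimed for a buffer filled from a small auxiliary generator. The rule also keeps its own five-point correlation of span $p$, and no simulations or timings of it are reported here.
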